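# Sharp conditions for the recursive computation of invariant distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagès and Rey proved that the weighted empirical measures of a decreasing-step scheme converge almost surely to the invariant distributions of a Feller process. Besides consistency and a Lyapunov inequality, they assume moment bounds on the increments and several conditions on the steps and weights. We remove the moment bounds and replace the conditions on the steps and weights by necessary and sufficient ones. We also give an exact series test for the growth of the test functions. For the standard weights and arbitrary steps, a Lyapunov inequality with right-hand side $b-U$ and Lyapunov function $V$ controls test functions of order $U/\log^qV$ for every $q>1$, and in general not for $q=1$. The previous range was $o(U/\sqrt V)$.

## 1. Setting and known results

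Let $E$ be a locally compact separable metric space, $D$ a dense subspace of $C_0(E)$, and $A:D\to C_0(E)$ a linear operator. Assume there are $\varphi_j\in D$ with $\varphi_j\to1$ and $A\varphi_j\to0$ boundedly and pointwise.

Call a finite measure $\mu$ *stationary* if $\mu(Af)=0$ for all $f\in D$. Suppose $A$ is the restriction of the generator of a Feller process, and $D$ is a core or, more generally, the martingale problem for $(A,D)$ is well posed. Then the stationary probabilities are exactly the invariant distributions (Echeverría–Weiss, [EK, Theorem 4.9.17]).

Fix steps $\gamma_n>0$ with $\gamma_n\to0$ and $\Gamma_n=\sum_{k\le n}\gamma_k\to\infty$. Fix weights $\eta_n\ge0$ with $\eta_1>0$ and $H_n=\sum_{k\le n}\eta_k\to\infty$. A *scheme* is a Markov chain $(X_n)$ on $E$, with filtration $(\mathcal F_n)$ and kernel $Q_n$ from $X_{n-1}$ to $X_n$. Put
$$A_n=\frac{Q_n-I}{\gamma_n},\qquad \nu_n=\frac1{H_n}\sum_{k=1}^n\eta_k\delta_{X_{k-1}},\qquad w_n=\frac{\eta_n}{\gamma_n},\qquad r_n=\frac{w_n}{H_n}.$$
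Then $\nu_n-\nu_{n-1}=\gamma_nr_n(\delta_{X_{n-1}}-\nu_{n-1})$, and $\sum\gamma_nr_n=\infty$ by the Abel–Dini theorem.

We use only two hypotheses on the scheme.

**(C) Consistency.** For each $f\in D$, $A_nf\to Af$ uniformly on compact sets.

**(L) Lyapunov inequality.** There are Borel functions $V\ge1$ and $U\ge0$, with $V\to\infty$ at infinity, and constants $b>0$ and $n_0$, such that $A_nV\le b-U$ for $n>n_0$.

### Known results

The algorithm is due to Lamberton and Pagès [LP1, LP2]. It was extended by Lemaire [Le], by Panloup [Pa] to Lévy-driven equations, and by Teh, Thiery and Vollmer [TTV] to stochastic gradient Langevin dynamics.

The most general result I know is that of Pagès and Rey [PR, Theorems 2.3 and 2.4], on which [PR2, PR3] rest. Their recursive control implies (L), and their generator approximation implies (C). In our notation, they conclude that almost surely:

- $\sup_n\nu_n(UV^{1/s-1})<\infty$;
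- all limit points of $(\nu_n)$ are stationary;
- under uniqueness, $\nu_n(f)\to\nu(f)$ for continuous $f=o(UV^{1/s-1})$.

They need, in addition, a global bound on $A_nf-Af$, conditional moment bounds of order $\rho\le2$ on the increments of $V^{1/s}$ and of the functions in $D$, and pathwise summability conditions. In their applications, the summability is derived from assumptions that include
$$\sum_n r_n^\rho\gamma_n^{\rho/2}<\infty,\qquad (r_n^\rho\gamma_n^{\rho/2-1})\text{ nonincreasing},\qquad \sum_{k\le n}|w_{k+1}-w_k|=o(H_n).\tag{1}$$

For general steps, the exponent reached in this literature is $s=2$; see [Pa, Theorem 2] and [TTV]. Smaller values of $s$ come with restrictions on the steps; see [Pa, Theorem 3]. I know of no converse results.

## 2. Results

### 2.1 Which weights work

For $\delta>0$ and $m\ge0$, define the $m$-th *cell*, its weight, and the cumulative weight by
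$$I_m=\{k\ge1:m\delta\le\Gamma_{k-1}<(m+1)\delta\},\qquad a_m=\sum_{k\in I_m}\eta_k,\qquad S_m=\sum_{i\le m}a_i.$$
For $j\ge0$, let $B_j=\{m:2^j\le S_m<2^{j+1}\}$ and
$$N_j(\varepsilon)=\min\Big\{|\Lambda|:\Lambda\subset B_j,\ \sum_{m\in\Lambda}a_m\ge\varepsilon2^j\Big\},\qquad\min\emptyset=\infty .$$
Call $(\gamma,\eta)$ **admissible** if, for every $\delta>0$,

- **(W1)** $\sum_{m=1}^M|a_m-a_{m-1}|=o(S_M)$;
- **(W2)** $\sum_je^{-N_j(\varepsilon)}<\infty$ for every $\varepsilon>0$.

**Theorem 1.**

(a) If $(\gamma,\eta)$ is admissible and (C) holds, then almost surely every vague limit point of $(\nu_n)$ is stationary.

(b) If $(\gamma,\eta)$ is not admissible, there are a Feller semigroup $(P_t)$ on a compact metric space and a starting point such that, for the exact scheme $Q_n=P_{\gamma_n}$, the sequence $(\nu_n)$ almost surely has a non-invariant limit point.

**Proposition 2.**

(a) (W1) holds if $\sum_{k<n}|w_{k+1}-w_k|=o(H_n)$.

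(b) (W2) holds if $r_n\log\Gamma_n\to0$, or if $\sum\gamma_nr_n^s<\infty$ for some $s>1$.

(c) If $(r_n)$ is nonincreasing, then $(\gamma,\eta)$ is admissible if and only if $r_n\log\Gamma_n\to0$.

### 2.2 Which test functions work

Say that $g\ge0$ is **uniformly integrable (UI)** if
$$\lim_{R\to\infty}\limsup_n\nu_n(g\mathbf 1_{V\ge R})=0\quad\text{a.s.}$$

Suppose $g$ is UI and bounded away from $0$ outside a compact set. The sets $\{V<R\}$ are relatively compact, so $(\nu_n)$ is a.s. tight, and every continuous $f$ with $f=O(g)$ at infinity is uniformly integrable along $(\nu_n)$ in the usual sense. If Theorem 1(a) applies, a stationary probability $\nu$ therefore exists. If it is unique, then
$$\text{a.s.,}\qquad\nu_n(f)\to\nu(f)\quad\text{for all continuous }f=O(g).\tag{2}$$

A *gauge* is a continuous nonincreasing $\theta:[0,\infty)\to(0,1]$ such that $\theta=1$ on $[0,1]$ and $v\theta(v)$ is nondecreasing. Put
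$$G(v)=\int_0^v\theta,\qquad\Psi=G^{-1}.$$
A *drift profile* is a concave nondecreasing $C^1$ function $\Phi$ on $[1,\infty)$ with $1\le\Phi(v)\le v$.

**Theorem 3.** Let $(r_n)$ be nonincreasing and let $\theta$ be a gauge. Consider the condition
$$\sum_n\frac{\gamma_n}{\Psi(c/r_n)}<\infty\quad\text{for every }c>0.\tag{S}$$

(a) If (S) holds, then $(\gamma,\eta)$ is admissible, and $U\theta(V)$ is UI for every scheme satisfying (L).

(b) Let $\Phi$ be a drift profile with $g=\Phi\theta$ nondecreasing. Assume that either $\Phi(v)\ge v^\kappa$ for some $\kappa\in(0,1]$, or $\inf_n\Gamma_nr_n>0$. If (S) fails, there is a scheme on $E=[1,\infty)$, with unique stationary probability $\delta_1$, satisfying (C) and (L) with $V(x)=x$ and $U=\Phi$, such that
$$\inf_R\limsup_n\nu_n(g\mathbf 1_{V\ge R})>0\quad\text{a.s.}$$
In particular, (2) fails.

For $\theta(v)=v^{1/s-1}$ on $[1,\infty)$, condition (S) reads $\sum\gamma_nr_n^s<\infty$.

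**Corollary 4.** Let the steps be arbitrary and $(w_n)$ nonincreasing. Then (S) holds if
$$\int_1^\infty\theta(v)\,\frac{dv}v<\infty,$$
and for $\eta=\gamma$ the two conditions are equivalent. In particular, for $\eta=\gamma$ and a drift profile $\Phi$, the inequality $A_nV\le b-\Phi(V)$ guarantees almost sure tightness if and only if
$$\int_1^\infty \frac{dv}{v\Phi(v)}<\infty.$$

*Proof.* The sequence $(r_n)$ is nonincreasing and $r_n\le1/\Gamma_n$, with equality if $\eta=\gamma$. The series $\sum\gamma_n/\Psi(c\Gamma_n)$ converges exactly when $\int_1^\infty dx/\Psi(x)=\int_1^\infty\theta(v)\,dv/v$ does. For the last claim, apply Theorem 3 with the gauge $\theta=1/\Phi$. ∎

Under strong mean reversion, no monotonicity of the weights is needed.

**Theorem 5.** Let $(\gamma,\eta)$ be admissible, and take cells with $\delta=1$.

(a) If (L) holds with $U=\alpha V$ for some $\alpha>0$, then $(\nu_n)$ is a.s. tight.

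(b) Let $s>1$. The function $V^{1/s}$ is UI for every such scheme if and only if $\sum_m(a_m/S_m)^s<\infty$. When the series diverges, the counterexample can be chosen to satisfy (C), with a unique stationary probability.

### 2.3 Comparison with earlier results

**Hypotheses.** No moment bound on the increments and no global consistency estimate is used.

**Weights.** Conditions (1) imply admissibility, by Proposition 2. For nonincreasing $r_n$ they force $r_n=o(\Gamma_n^{-1/2})$, whereas the true threshold is $r_n=o(1/\log\Gamma_n)$. For example, $\eta_n=\gamma_n\exp(\Gamma_n^\kappa)$ is admissible for all $0<\kappa<1$, while (1) requires $\kappa<1/2$.

**Test functions.** The function $\theta(v)=(1+q^{-1}\log v)^{-q}$, $v\ge1$, defines a gauge. So for $\eta=\gamma$ and any steps, $U/(1+\log V)^q$ is UI when $q>1$, and this can fail when $q=1$.

**Example.** Consider the Euler scheme
$$X_n=X_{n-1}+\gamma_n\beta(X_{n-1})+\sqrt{\gamma_n}\,\sigma(X_{n-1})\xi_n$$
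with Lipschitz coefficients. The $\xi_n$ are i.i.d. and centred, with identity covariance and no further moments. Let $V=1+|x|^2$ and $\kappa\in(0,1]$, and assume
$$2\langle x,\beta\rangle+\operatorname{Tr}\sigma\sigma^*\le b-2\alpha V^\kappa,\qquad|\beta|^2\le CV^\kappa .$$
Taylor's formula gives (C) on $D=C_c^2$. Since $A_nV=2\langle x,\beta\rangle+\operatorname{Tr}\sigma\sigma^*+\gamma_n|\beta|^2$, (L) holds with $U=\alpha V^\kappa$.

If the invariant law is unique and $\eta=\gamma$, we obtain (2) for all continuous $f=O(|x|^{2\kappa}/\log^q|x|)$, $q>1$, for every step sequence. With this Lyapunov function, [Pa, Theorem 2] reaches $f=o(|x|^{2\kappa-1})$ and requires $\kappa>1/2$.

**Scope.** Necessity is meant over the class of schemes satisfying (C), or (C) and (L). A particular scheme may do better, and the pathwise hypotheses of [PR] can hold for special schemes outside our conditions. The kernels in our counterexamples depend on $n$; when the steps are distinct, they have the form $Q_{\gamma_n}$ used in [PR].

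**Credit for ideas.** The dyadic blocks come from Prokhorov's criterion for the strong law, and the separation of large and small weights from estimates for Rademacher sums [MS]. Concave transforms of Lyapunov functions are as in [DFMS]. The supermartingale of Section 5 is inspired by integrated-tail Lyapunov functions for heavy-tailed random walks [BG]. A related logarithmic sufficient condition for tightness, for controlled diffusions and in terms of hitting times, appears in [Ar].

## 3. Proof of Theorem 1

Given $\delta$, write $I_m=\{n_{m-1}+1,\dots,n_m\}$, so that $S_m=H_{n_m}$. Put
$$\ell_m=\sum_{k\in I_m}\gamma_k,\qquad p_m=\frac{a_m}{S_m},\qquad\mathcal G_m=\mathcal F_{n_m},\qquad\mathbb E_m=\mathbb E[\,\cdot\mid\mathcal G_{m-1}].$$
Then $\ell_m\to\delta$. Condition (W1) implies $p_m\to0$, that is, $S_m/S_{m-1}\to1$.

Splitting an optimal set $\Lambda$ into $q$ nearly equal parts gives
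$$N_j(\varepsilon/q)\le\lceil N_j(\varepsilon)/q\rceil\qquad(q\in\mathbb N).\tag{3}$$
Hence (W2) implies
$$\sum_je^{-cN_j(\varepsilon)}<\infty\quad\text{for all }c,\varepsilon>0.\tag{4}$$

Given $\varepsilon$, call *heavy* the $N_j(\varepsilon)-1$ cells of $B_j$ with the largest weights, or all cells of $B_j$ if $N_j(\varepsilon)=\infty$. Call the others *light*. The total weight of $B_j$ is less than $2^{j+1}$, so
$$\sum_{m\in B_j\text{ heavy}}a_m<\varepsilon2^j,\qquad a_m\le\frac{2^{j+1}}{N_j(\varepsilon)}\quad\text{for light }m\in B_j.\tag{5}$$

**Lemma 6.** Assume admissibility. Let $(\xi_m)$ and $(e_m)$ be uniformly bounded and $(\mathcal G_m)$-adapted, with $\mathbb E_m[\xi_m-(e_m-e_{m-1})]\le K$ for all large $m$. Then
$$\limsup_M\frac1{S_M}\sum_{m\le M}a_m\xi_m\le K\quad\text{a.s.}$$

*Proof.* Summation by parts and (W1) give $\sum_{m\le M}a_m(e_m-e_{m-1})=o(S_M)$. So it suffices to show $\sum_{m\le M}a_md_m=o(S_M)$ a.s. for martingale differences with $|d_m|\le1$.

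By (5), the light cells of $B_j$ satisfy $\sum a_m^2\le4^{j+1}/N_j(\varepsilon)$. By the maximal Azuma–Hoeffding inequality, the probability that some partial sum of $a_md_m$ over these cells exceeds $\varepsilon2^j$ in modulus is at most $2\exp(-\varepsilon^2N_j(\varepsilon)/8)$. This is summable by (4).

Hence a.s., for large $j$, all partial sums over $B_j$ are at most $2\varepsilon2^j$ in modulus. Summing over $j$ gives $\limsup S_M^{-1}|\sum_{m\le M}a_md_m|\le4\varepsilon$. ∎

### Sufficiency

Let $f\in D$, and let $\chi$ be a convex $C^1$ function vanishing near $0$. Convexity gives $A_n(\chi\circ f)\ge\chi'(f)A_nf$, and $\chi'(f)$ has compact support. So the local hypothesis (C) yields a global one-sided bound:
$$A_n(\chi\circ f)\ge\chi'(f)Af-o(1)\quad\text{uniformly on }E.\tag{6}$$

Any nonnegative $h\in C_0(E)$ is a uniform limit of such functions $\chi\circ f$: take $f$ close to $h$ and $\chi(t)$ uniformly close to $t^+$. By (6), $A_n(\chi\circ f)$ is bounded below uniformly for large $n$. Therefore, for each $\varepsilon>0$ there is $\delta>0$ such that, for all large $k$,
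$$\mathbb E[h(X_l)\mid\mathcal F_k]\ge h(X_k)-\varepsilon\quad\text{whenever }0\le\Gamma_l-\Gamma_k\le2\delta.\tag{7}$$

Now fix $f$ and $\chi$ as above, and put $u=\chi'(f)Af\in C_c(E)$. We claim that
$$\limsup_n\nu_n(u)\le0\quad\text{a.s.}\tag{8}$$

Given $\varepsilon$, choose $\delta$ so that (7) holds for $h=u^+$ and $h=u^-$. Write $\Delta_mh=h(X_{n_m})-h(X_{n_{m-1}})$. For large $m$ and any $k,l\in I_m$, apply (7) from $k-1$ to $n_m$ and from $n_{m-1}$ to $l-1$:
$$\mathbb E_m[h(X_{k-1})-h(X_{l-1})]\le\mathbb E_m\Delta_mh+2\varepsilon .$$
Adding this for $u^+$ and, with $k$ and $l$ exchanged, for $u^-$ gives
$$\mathbb E_mu(X_{k-1})\le\mathbb E_mu(X_{l-1})+\mathbb E_m\Delta_m|u|+4\varepsilon .$$
By (6), $\sum_{l\in I_m}\gamma_l\,\mathbb E_mu(X_{l-1})\le\mathbb E_m\Delta_m(\chi\circ f)+o(1)$. Averaging over $l$ with weights $\gamma_l/\ell_m$, we get, for large $m$ and all $k\in I_m$,
$$\mathbb E_mu(X_{k-1})\le\mathbb E_m\Delta_m\big(|u|+\delta^{-1}\chi\circ f\big)+5\varepsilon .$$

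Apply Lemma 6 with
$$\xi_m=\frac1{a_m}\sum_{k\in I_m}\eta_ku(X_{k-1}),\qquad e_m=\big(|u|+\delta^{-1}\chi\circ f\big)(X_{n_m}),$$
taking $\xi_m=u(X_{n_{m-1}})$ if $a_m=0$. It gives $\limsup_M\nu_{n_M}(u)\le5\varepsilon$. Since $p_M\to0$, (8) follows.

Finally, let $\|f\|_\infty\le1$, and choose $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. The functions
$$u_j=\chi'(f+4\varphi_j)\,A(f+4\varphi_j)$$
converge boundedly and pointwise to $Af$. By (8), a.s. every vague limit point $\mu$ satisfies $\mu(u_j)\le0$ for all $j$. Hence $\mu(Af)\le0$, and the same holds for $-f$. Since $A(D)$ is separable, one null set serves for all $f$. This proves (a).

### Necessity of (W1)

Let $E$ be the compact space of $1$-Lipschitz functions $x:[0,\infty)\to[-1,1]$, with locally uniform convergence. The shift $x\mapsto x(\cdot+t)$ defines a Feller semigroup. Suppose that, from every starting point, all limit points of $(\nu_n)$ are invariant. We deduce (W1).

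Put $\mu_n=H_n^{-1}\sum_{k\le n}\eta_k\delta_{\Gamma_{k-1}}$. Testing invariance on the function $x\mapsto x(0)$, and rescaling $x$, gives
$$\int\big(x(z+t)-x(z)\big)\,\mu_n(dz)\to0\tag{9}$$
for every $t\ge0$ and every bounded Lipschitz $x$. Taking $x(z)=e^{i\omega z}$ shows that $\hat\mu_n(\omega)\to0$ for $\omega\ne0$. By Weyl's criterion, $\mu_n$ equidistributes modulo every $T>0$.

Fix $\delta$. With $T=q\delta$ we get $\limsup p_M\le1/q$ for every $q\in\mathbb N$, so $p_M\to0$.

With $T=\delta$, we see that (9) with $t=\delta$ extends to $x=\sum_m\sigma_m\mathbf 1_{[m\delta,(m+1)\delta)}$ for any $|\sigma_m|\le1$. Indeed, such an $x$ agrees with a Lipschitz function bounded by $1$ outside an arbitrarily small uniform neighbourhood of $\delta\mathbb Z$. Thus
$$\sum_{m\le M}a_m(\sigma_m-\sigma_{m+1})=o(S_M).$$
Choosing $\sigma_m=\operatorname{sign}(a_m-a_{m-1})$ and summing by parts gives (W1).

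### Necessity of (W2)

Suppose (W2) fails for some $\delta$ and $\varepsilon$. Take an integer $q\ge\delta+\log2$ and put $\varepsilon'=\varepsilon/q$. By (3), $\sum_je^{-qN_j(\varepsilon')}=\infty$.

Let $Z_t\in\{-1,1\}$ be redrawn uniformly at the times of a rate-one Poisson process, and let $X_k=Z_{\Gamma_k}$. Put
$$\Sigma_j=\sum_{m\in B_j}\sum_{k\in I_m}\eta_kX_{k-1}.$$
If $\nu_n$ converges to the uniform law, which is the only invariant law, then $\Sigma_j=o(2^j)$.

Let $N=N_j(\varepsilon')<\infty$, with optimal set $\Lambda$, and condition on the past up to time $t_j=\delta\min B_j$. With probability $e^{-\delta N}$, no redraw occurs in the intervals $[m\delta,(m+1)\delta)$, $m\in\Lambda$. Given such redraw times, at most $N$ new fair signs determine $Z$ on these intervals. They all equal $Z_{t_j}$ with probability at least $2^{-N}$. The contribution of the other new signs to $\Sigma_j$ is independent and symmetric. Hence
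$$\mathbb P\big(Z_{t_j}\Sigma_j\ge\varepsilon'2^j\mid\text{past}\big)\ge\tfrac12e^{-qN}.$$
By Lévy's conditional Borel–Cantelli lemma, $|\Sigma_j|\ge\varepsilon'2^j$ infinitely often, almost surely. This proves (b). ∎

## 4. Proof of Proposition 2

**(a)** For large $m$, $\bar w_m=a_m/\ell_m$ is an average of $w$ over $I_m$. So $|\bar w_m-\bar w_{m-1}|$ is at most the variation of $w$ over $I_{m-1}\cup I_m$. Since $a_m=\delta\bar w_m+o(a_m)$, (W1) follows.

**(b)** We have $p_m\le\sum_{k\in I_m}\gamma_kr_k$. An optimal set $\Lambda$ for $N_j(\varepsilon)$ satisfies $\sum_{\Lambda}p_m\ge\varepsilon/2$.

If $r_n\log\Gamma_n\to0$, then $p_m=o(1/\log m)$. In particular $S_m=O(2^m)$, so $m\ge j-O(1)$ on $B_j$. Hence $N_j(\varepsilon)/\log j\to\infty$, which gives (W2).

If $\sum\gamma_nr_n^s<\infty$, then $\sum p_m^s<\infty$ by Jensen's inequality. Hölder's inequality gives $(\varepsilon/2)^sN_j(\varepsilon)^{1-s}\le\sum_{B_j}p_m^s$. So $\sum_jN_j(\varepsilon)^{1-s}<\infty$, which gives (W2).

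**(c)** Monotonicity gives $w_{k+1}-w_k\le r_{k+1}\eta_{k+1}$. Hence
$$\sum_{k<n}|w_{k+1}-w_k|\le w_1+2\sum_{k\le n}r_k\eta_k .$$
This is $o(H_n)$ when $r_n\to0$, so sufficiency follows from (a) and (b).

Conversely, assume admissibility. Take $\delta=1$, $\tau_j=|B_j|$ and $K_j=\bigcup_{m\in B_j}I_m$. Since $S_m/S_{m-1}\to1$, the weight of $B_j$ is asymptotic to $2^j$. So $N_j(1/2)\le\tau_j$ for large $j$, and (4) gives $\sum_je^{-c\tau_j}<\infty$ for all $c>0$. Moreover,
$$\sum_{k\in K_j}\gamma_kr_k=\sum_{k\in K_j}\frac{\eta_k}{H_k}\le\log2+o(1),\qquad\sum_{k\in K_j}\gamma_k\sim\tau_j .$$
By monotonicity, $r_k\le1/\tau_j$ on $K_{j+1}$ for large $j$. Therefore $\sum_k\gamma_kr_ke^{-c/r_k}<\infty$ for all $c>0$. As $e^{-c/r}\le r/c$, this yields
$$\sum_k\gamma_ke^{-c/r_k}<\infty\quad\text{for all }c>0.\tag{10}$$
By monotonicity, (10) makes $\Gamma_ne^{-c/r_n}$ bounded for every $c>0$. Thus $r_n\log\Gamma_n\to0$. ∎

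## 5. Proof of Theorem 3

Write $V_n=V(X_n)$ and $g_R=U\theta(V)\mathbf 1_{V\ge R}$. The function $\Psi$ is convex, $\Psi(0)=0$, and $\Psi'=1/\theta\circ\Psi$. The main step is a maximal inequality that uses nothing but (L).

**Proposition 7.** Assume (L), and let $(r_n)$ be nonincreasing. Let $m\ge\max(n_0,1)$ be such that $b\gamma_n\le1$ for $n>m$. Then, for all $c>0$ and $R\ge1$,
$$\mathbb P\Big(\exists n>m:\ \frac1{H_n}\sum_{k=m+1}^n\eta_kg_R(X_{k-1})\ge2\big(c+b\theta(R)\big)\,\Big|\,\mathcal F_m\Big)\le\frac{V_m}{\Psi(c/r_m)}+b\sum_{n>m}\frac{\gamma_n}{\Psi(c/r_n)} .$$

*Proof.* Put $\vartheta=\theta(R)$ and $y_n=c/r_n$, a nondecreasing sequence. Define $Y_m=0$ and
$$Y_n=\Big(Y_{n-1}+\frac{\gamma_n}{y_n}\big(\tfrac12g_R(X_{n-1})-b\vartheta\big)\Big)^+ .$$
Note that $Y_n$ is $\mathcal F_{n-1}$-measurable. Since $cH_n\gamma_n/y_n=\eta_n$, induction gives
$$\sum_{k=m+1}^n\eta_k\big(\tfrac12g_R(X_{k-1})-b\vartheta\big)\le cH_nY_n .$$
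So the event in the statement forces $Y_n\ge1$ for some $n$.

For $0\le Y<1$, put
$$h(y,v,Y)=\frac v{\Psi(y(1-Y))}+\frac1\vartheta\int_{y(1-Y)}^y\frac{dz}{\Psi(z)},$$
and put $h=\infty$ for $Y\ge1$. The integral equals $\int_{1-Y}^1y\,dt/\Psi(yt)$, and $\Psi(z)/z$ is nondecreasing. Hence $h$ is nonincreasing in $y$.

Let $h_n=h(y_n,V_n,Y_n)$. We claim that
$$\mathbb E[h_n\mid\mathcal F_{n-1}]\le h_{n-1}+\frac{b\gamma_n}{\Psi(y_n)}\quad\text{on }\{h_{n-1}<1\}.\tag{11}$$
Abbreviate $y=y_n$, $\gamma=\gamma_n$, $v=V_{n-1}$, and set
$$x=y(1-Y_{n-1}),\qquad u=\frac{\gamma U(X_{n-1})}v,\qquad d=\tfrac12\gamma g_R(X_{n-1}),\qquad x_1=x-d .$$
By (L), $1\le\mathbb E[V_n\mid\mathcal F_{n-1}]\le v(1-u)+b\gamma$, so $0\le u\le1$. Also $h(y,v,Y_{n-1})\le h_{n-1}<1$, so $v<\Psi(x)$.

Now $d=\frac12uv\theta(v)\mathbf 1_{v\ge R}$. The two monotonicity properties of a gauge give
$$d\le\frac{uv\vartheta}2,\qquad d\le\frac u2\,\frac{\Psi(x)}{\Psi'(x)}\le\frac x2 .$$
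Thus $x_1>0$, and by convexity $\Psi(x_1)\ge\Psi(x)-d\Psi'(x)\ge(1-u/2)\Psi(x)$. Consequently
$$\frac{v(1-u)}{\Psi(x_1)}+\frac1\vartheta\int_{x_1}^x\frac{dz}{\Psi(z)}\le\frac{v(1-u/2)}{\Psi(x_1)}\le\frac v{\Psi(x)} .\tag{12}$$

Let $x_2=y(1-Y_n)=\min(y,\,x_1+b\vartheta\gamma)$, so that $x_2\ge x_1$. Using (12),
$$\begin{aligned}\mathbb E[h_n\mid\mathcal F_{n-1}]&\le\frac{v(1-u)+b\gamma}{\Psi(x_2)}+\frac1\vartheta\int_{x_2}^y\frac{dz}{\Psi(z)}\\&\le h(y,v,Y_{n-1})+\Big[\frac{b\gamma}{\Psi(x_2)}-\frac1\vartheta\int_{x_1}^{x_2}\frac{dz}{\Psi(z)}\Big].\end{aligned}$$
If $x_2=x_1+b\vartheta\gamma$, the bracket is nonpositive. Otherwise $x_2=y$, and the bracket is at most $b\gamma/\Psi(y)$. This proves (11).

We may assume that the series in the statement converges. By (11),
$$\min(h_n,1)+b\sum_{k>n}\frac{\gamma_k}{\Psi(y_k)},\qquad n\ge m,$$
is a nonnegative supermartingale. It is at least $1$ whenever $Y_n\ge1$, and $h_m=V_m/\Psi(y_m)$. The maximal inequality for nonnegative supermartingales concludes the proof. ∎

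### Proof of (a)

Since $\theta(v)\ge1/v$ for $v\ge1$, we have $\Psi(x)\le e^x$. So (S) implies (10), hence $r_n\log\Gamma_n\to0$, hence admissibility.

By (L), $\mathbb E[V_m\mid\mathcal F_{n_0}]\le V_{n_0}+b\Gamma_m$. By (S) and Kronecker's lemma, $\Gamma_m/\Psi(c/r_m)\to0$. Conditioning Proposition 7 on $\mathcal F_{n_0}$ and letting $m\to\infty$, then $c\to0$, gives
$$\limsup_n\nu_n(g_R)\le2b\,\theta(R)\quad\text{a.s.}$$

Finally, $\theta(R)\to0$. Otherwise $\Psi(x)=O(x)$, and (S) would contradict $\sum\gamma_nr_n=\infty$. ∎

### A family of counterexamples

Let $\Phi$ be a drift profile, $E=[1,\infty)$, and $\beta(x)=\Phi(x)(1-1/x)$. Then
$$\Phi-1\le\beta\le x-1,\qquad0\le\beta'\le2 .$$
Let $Af=-\beta f'$ on $D=C_c^1(E)$, the generator of the flow $\dot x=-\beta(x)$. Since $\beta$ has linear growth, dilates of a cutoff function serve as the $\varphi_j$. Every element of $C_c(E)$ is the derivative of an element of $D$, so the only stationary probability is $\delta_1$.

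For $\gamma_n\le1/2$, the map $T_n(x)=x-\gamma_n\beta(x)$ is a nondecreasing self-map of $E$ with $T_n(x)\ge x/2$. Given sizes $L(n)\in[1,\infty]$ tending to infinity, keep the chain at $1$ for finitely many steps, and afterwards set
$$X_n=T_n(X_{n-1})+L(n)\zeta_n .\tag{13}$$
Here the $\zeta_n$ are independent Bernoulli variables of mean $\gamma_n/L(n)$, and there is no jump if $L(n)=\infty$.

The jumps change $A_nf$ by at most $2\|f\|_\infty/L(n)$, so (C) holds. For $V(x)=x$ we have $A_nV\le2-\Phi$, so (L) holds.

### Proof of (b)

Suppose the series in (S) diverges for some $c$. If no exponent $\kappa$ is given, put $\kappa=1$. For large $j$, let
$$k_j=\max\{k:\Gamma_k<2^{j+2}\},\qquad L_j=\max\big(2^j,\Psi(c/r_{k_j})\big).$$
We have $r_n\le r_{k_j}$ when $2^{j+2}\le\Gamma_n<2^{j+3}$. Hence $\sum_j2^j/\Psi(c/r_{k_j})=\infty$, and so $\sum_j2^j/L_j=\infty$. This sum still diverges when restricted to
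$$J=\{j:L_j\le2^{(1+\kappa)j}\}.$$

Use (13) with $L(n)=L_j$ when $2^j\le\Gamma_n<2^{j+1}$ and $j\in J$, and $L(n)=\infty$ otherwise. By the Borel–Cantelli lemma, there are a.s. infinitely many jumps.

Fix $R\ge2$, and consider a jump at a large time $n$, with corresponding index $j$. Put $x_n=L_j$ and $x_k=T_k(x_{k-1})$ for $k>n$. By monotonicity, $X_k\ge x_k$. Let $\tau$ be the first $k>n$ with $x_k<R$ or $k=k_j$. Since $g$ is nondecreasing,
$$\Sigma:=\sum_{k=n+1}^\tau\gamma_kr_kg(X_{k-1})\ge r_{k_j}\sum_{k=n+1}^\tau\gamma_kg(x_{k-1}).$$

*Case 1: $x_\tau<R$.* We have
$$G(x_{k-1})-G(x_k)\le\gamma_k\Phi(x_{k-1})\,\theta(x_{k-1}/2)\le2\gamma_kg(x_{k-1}).$$
So, for large $j$,
$$\Sigma\ge\tfrac12r_{k_j}\big(G(L_j)-G(R)\big)\ge\tfrac14r_{k_j}G(L_j)\ge c/4 .$$

*Case 2: $x_\tau\ge R$.* Then $\tau=k_j$ and $\Gamma_\tau-\Gamma_n\ge2^j$. Since $g\ge1$, we get $\Sigma\ge\frac14\Gamma_{k_j}r_{k_j}$. This is bounded below if $\inf\Gamma_nr_n>0$.

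If instead $\Phi(v)\ge v^\kappa$, this case cannot occur for large $j$. Indeed, $\int_{x_k}^{x_{k-1}}dv/\Phi(v)\ge\gamma_k/2$ for $n<k\le\tau$, so
$$\Gamma_\tau-\Gamma_n\le2\int_1^{L_j}v^{-\kappa}dv\le2L_j^{1-\kappa}\log L_j=o(2^j).$$

Thus $\Sigma\ge c_0$ at all sufficiently late jumps, where $c_0\in(0,1]$ does not depend on $R$. Let $z_k=\nu_k(g_R)$. For $n<k\le\tau$,
$$z_k-z_{k-1}=\gamma_kr_k\big(g(X_{k-1})-z_{k-1}\big).$$
Either some $z_{k-1}$ in this range exceeds $1/2$, or, since $g\ge1$, $z_\tau\ge\Sigma/2$. Hence $\limsup_kz_k\ge c_0/2$ for every $R\ge2$. In particular, (2) fails for $f(x)=g(x)\min(1,x-1)$. ∎

## 6. Proof of Theorem 5

We may assume that $\alpha\le1$ and that $\gamma_n\le1$ for $n>n_0$. We condition on $\mathcal F_{n_0}$ and ignore finitely many initial cells.

### Proof of (a)

Fix $R\ge1$. Let $(\lambda_k)_{k>n_0}$ be nonnegative and finitely supported, with $\sum_{k\in I_m}\lambda_k\le\alpha/2$ for every $m$. Define
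$$c_k=\frac2R\sum_{l>k}\lambda_l\exp\Big(\sum_{k<i<l}(\lambda_i-\alpha\gamma_i)\Big),\qquad\text{so that}\qquad c_{k-1}=\frac{2\lambda_k}R+e^{\lambda_k-\alpha\gamma_k}c_k .$$
A time interval of length $t$ meets at most $t+2$ cells. So the exponential above is at most $e\cdot e^{-\alpha(\Gamma_{l-1}-\Gamma_k)/2}$. Hence, for a constant $K$ depending only on $\alpha$,
$$c_k\le K,\qquad\sum_{k>n_0}\gamma_kc_k\le\frac KR\sum_l\lambda_l .$$

Put $v=V_{k-1}$. From (L) and the bound $e^{\lambda_k\mathbf 1_{v\ge R}}\le\min(1+2\lambda_kv/R,\ e^{\lambda_k})$,
$$e^{\lambda_k\mathbf 1_{v\ge R}}\,\mathbb E[1+c_kV_k\mid\mathcal F_{k-1}]\le e^{\lambda_k\mathbf 1_{v\ge R}}e^{b\gamma_kc_k}\big(1+c_ke^{-\alpha\gamma_k}v\big)\le e^{b\gamma_kc_k}(1+c_{k-1}v).$$
Iterating gives
$$\mathbb E\exp\Big(\sum_k\lambda_k\mathbf 1_{V_{k-1}\ge R}\Big)\le(1+KV_{n_0})\exp\Big(\frac{bK}R\sum_k\lambda_k\Big).$$

Fix $\varepsilon>0$ and a large $j$ with $N=N_j(\varepsilon)<\infty$. Take $\lambda_k=\alpha N2^{-j-2}\eta_k$ on the light cells of $B_j$, and $\lambda_k=0$ elsewhere. This is allowed by (5). Markov's inequality gives
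$$\mathbb P\Big(\sum_{m\in B_j\text{ light}}\ \sum_{k\in I_m}\eta_k\mathbf 1_{V_{k-1}\ge R}\ge\Big(\varepsilon+\frac{2bK}R\Big)2^j\Big)\le(1+KV_{n_0})e^{-\alpha\varepsilon N/4}.$$
This is summable by (4). Adding the heavy cells, summing over $j$, and using $S_m/S_{m-1}\to1$, we obtain
$$\limsup_n\nu_n(V\ge R)\le4\varepsilon+4bK/R\quad\text{a.s.}$$
Tightness follows. ∎

### Proof of (b)

**Lemma 8.** Let $s>1$, and let $x_m\ge0$ be $(\mathcal G_m)$-adapted with $\sum_m\mathbb E[x_m^s]/S_m^s<\infty$. For every $\varepsilon\in(0,1]$,
$$\sum_{m\le M}x_m\le(1+\varepsilon)\sum_{m\le M}\mathbb E_mx_m+o(S_M)\quad\text{a.s.}$$

*Proof.* There is $C=C(s,\varepsilon)$ such that, for $y\ge0$ and $d\in\mathbb R$,
$$((y+d)^+)^s\le y^s+sy^{s-1}\big(d+\tfrac\varepsilon3|d|\big)+C|d|^s .$$
By homogeneity it suffices to take $y=1$. The inequality then holds for small $|d|$ by differentiability, and for the remaining $d$ by taking $C$ large.

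Let $d_m=(x_m-(1+\varepsilon)\mathbb E_mx_m)/S_m$ and $y_m=S_m^{-1}(\sum_{i\le m}S_id_i)^+$. Then $y_m\le((1-p_m)y_{m-1}+d_m)^+$ and $\mathbb E_m[d_m+\frac\varepsilon3|d_m|]\le0$. Therefore
$$\mathbb E_my_m^s\le(1-p_m)y_{m-1}^s+C'\,\mathbb E_m[x_m^s]/S_m^s .$$
The last terms are a.s. summable. By the Robbins–Siegmund theorem [RS], $y_m^s$ converges and $\sum p_my_{m-1}^s<\infty$, almost surely. Since $\sum p_m=\infty$, the limit is $0$. ∎

*Sufficiency.* Assume $\sum p_m^s<\infty$. Constants $C$ below do not depend on $R$. Let
$$F(v)=\min(v^{1/s},R^{1/s-1}v),\qquad\varepsilon_R=R^{1/s-1}\,b/\alpha .$$
The function $F$ is increasing, concave and subadditive. It equals $v^{1/s}$ for $v\ge R$, and $F(tv)\le t^{1/s}F(v)$ for $0\le t\le1$.

By (L), $\mathbb E[V_l\mid\mathcal F_k]\le e^{-\alpha(\Gamma_l-\Gamma_k)}V_k+b/\alpha$ for $l\ge k\ge n_0$. So $(F(V_k))$ is bounded in $L^s$, and Jensen's inequality gives
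$$\mathbb E[F(V_l)\mid\mathcal F_k]\le e^{-\alpha(\Gamma_l-\Gamma_k)/s}F(V_k)+\varepsilon_R .\tag{14}$$

Put $e_m=F(V_{n_m})$. Lemma 8 with $x_m=\sum_{k\in I_m}\eta_kF(V_{k-1})$ and $\varepsilon=1$ gives
$$S_M\,\nu_{n_M}(F\circ V)\le2\sum_{m\le M}a_me_{m-1}+2\varepsilon_RS_M+o(S_M).\tag{15}$$

Let $q=e^{-\alpha/(4s)}$. By (14), $\mathbb E_me_m\le q^2e_{m-1}+\varepsilon_R$ for large $m$. Define
$$\tilde a_m=\sum_{i\ge0}q^ia_{m+1+i},\qquad\text{so that}\qquad\tilde a_{m-1}=a_m+q\tilde a_m .$$
Since $S_{m+1}/S_m\to1$, we have $S_{m+1+i}\le Cq^{-i/2}S_m$. It follows that $\sum_{m\le M}\tilde a_m\le CS_M$. It also follows that $\tilde a_m/S_m\le C\sum_iq^{i/2}p_{m+1+i}$, which is a sequence in $\ell^s$.

Lemma 8 with $x_m=\tilde a_me_m$ and $1+\varepsilon=1/q$ now gives
$$\sum_{m\le M}\tilde a_me_m\le q\sum_{m\le M}\tilde a_me_{m-1}+C\varepsilon_RS_M+o(S_M).$$
Shifting the index on the left yields $\sum_{m\le M}a_me_{m-1}\le C\varepsilon_RS_M+o(S_M)$. Together with (15), this gives
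$$\limsup_n\nu_n(V^{1/s}\mathbf 1_{V\ge R})\le C\varepsilon_R\quad\text{a.s.},$$
and $\varepsilon_R\to0$ as $R\to\infty$.

*Necessity.* Assume $\sum p_m^s=\infty$. Use the scheme (13) with $\Phi(v)=v$ and $L(n)=p_m^{-s}$ for $n\in I_{m-1}$. These sizes tend to infinity by (W1). The jump probabilities have infinite sum, so there are a.s. infinitely many jumps.

Since $T_k(x)\ge(1-\gamma_k)x$, a late jump in $I_{m-1}$ forces $X_{k-1}\ge c\,p_m^{-s}$ for all $k\in I_m$, with $c>0$ an absolute constant. Hence, for every $R$, $\nu_{n_m}(V^{1/s}\mathbf 1_{V\ge R})\ge c^{1/s}$ infinitely often. So $V^{1/s}$ is not UI. ∎
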